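# An Ordinal Equilibrium for the Erdős–Sands–Sauer–Woodrow Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Erdős, Sands, Sauer and Woodrow asked for the least number f(k) such that every tournament with k-coloured arcs has f(k) vertices from which all others can be reached by monochromatic paths. The best known bounds have orders $2^k/\sqrt{k}$ and $k^2 2^k$. We improve both and prove

$$2^{k-2}\le f(k)\le 409\cdot 2^k\log_2(2k).$$

This settles the power of k in the growth of f, namely $f(k)=2^k k^{o(1)}$. A factor of order log k remains open. The upper bound adapts the Lindahl equilibrium with ordinal preferences of Song and Nguyen, treating colours as voters with incomplete preferences. The lower bound is an explicit tournament in which every colour class is transitive.

## 1. Introduction

Suppose that alternatives are compared under k criteria. Each criterion is transitive but may leave pairs unranked, and every pair is ranked by at least one criterion. We want a short list such that every alternative is beaten or matched, under some criterion, by a member of the list. The basic example is a tournament with k-coloured arcs, where criterion i is reachability by a path of colour i.

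Sands, Sauer and Woodrow [1982] proved that one vertex suffices for two colours. They asked, in a question also due to Erdős, whether some number f(k) suffices for k colours, regardless of the size of the tournament. Bousquet, Lochet and Thomassé [2019] proved that the least such f(k) is finite, with $f(k)=O(k^{k+2}\log k)$. Its growth has remained open. Beaudou, Devroye and Hahn [2017] gave a lower bound of order $2^k/\sqrt k$, and Colinot and Newman [2026, Appendix B] recently obtained $O(k^22^k)$. These bounds differ by a factor of order $k^{5/2}$. We show that neither has the right order.

**Theorem 1.** *For every $k\ge 2$,*
$$2^{k-2}\le f(k)\le 409\cdot 2^k\log_2(2k).$$

Our approach comes from voting. The *Lindahl equilibrium with ordinal preferences* (LEO) of Song and Nguyen [2026] uses random incomes to make discrete demand continuous. A fixed point then supplies a fractional allocation, which is rounded first to a randomized solution and then to a deterministic one. We follow this plan for domination and make three contributions.

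First, we define an equilibrium for incomplete preferences. Each vertex has a price in every colour, and its *type* records the colours in which that price is zero. Each type demands a vertex that a random sample fails to dominate. In equilibrium, these demands reproduce the allocation that generated the sample.

Second, we show that an equilibrium cannot absorb a budget of $51\cdot2^k$. Comparing only vertices of the same type loses a factor of k, because their comparisons can be spread over many colours. We prove that such spreading forces quadratically many comparisons between neighbouring types. This yields a random set that dominates each type with probability at least 1/2, and a correlation inequality converts it into a dominating set.

Third, we construct a tournament that needs $2^{k-2}$ vertices.

We do not determine f(k) up to a constant factor. Section 7 identifies where the logarithm enters.

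Section 2 gives the model and Section 3 the equilibrium. Sections 4 and 5 derive the randomized and deterministic upper bounds. Section 6 proves the lower bound, and Section 7 gives applications. The fixed-point argument is in the Appendix.

### Related Work

*Upper bounds.* Bousquet, Lochet and Thomassé combine fractional domination with random sampling. They observe that covering an in-neighbour of a vertex, in the appropriate colour, dominates that vertex. We use this throughout. Pálvölgyi and Gyárfás [2014] classify vertices by their high-degree colours in their study of Paley tournaments. The closest work is that of Colinot and Newman, who also group vertices by colour records and use a fixed point. Our gain comes from counting across neighbouring types and from the final rounding step.

*Lower bounds.* Beaudou, Devroye and Hahn index transitive blocks by an antichain of colour sets. We keep their use of colour sets and of one colour inside the blocks. We add a sparse transitive colour pointing backwards, which lets us use all subsets in place of an antichain.

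*Equilibrium approach.* Smoothing by random thresholds, pricing by the mass ranked above an outcome, and rounding by coverage are taken from Song and Nguyen. Song, Nguyen and Lin [2026] apply LEO to Condorcet winning sets. Fixed points in which a response to a sample has the sampling distribution also appear in Colinot and Newman's account of that problem.

## 2. Model

### 2.1 Profiles

A *k-profile* is a finite set V with reflexive and transitive relations $\succeq_1,\dots,\succeq_k$. We call the elements of $[k]=\{1,\dots,k\}$ *colours*.

**Assumption 1 (Completeness).** For all $u,v\in V$ there is a colour i with $u\succeq_i v$ or $v\succeq_i u$.

A k-coloured tournament gives a complete k-profile: let $u\succeq_i v$ if $u=v$ or there is a directed path of colour i from u to v.

### 2.2 Solution Concepts

**Definition 2.1 (Domination).** A set S *covers* v *in colour* i if $s\succeq_i v$ for some $s\in S$. It *dominates* v if it covers v in some colour. It is a *dominating set* if it dominates every vertex.

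By transitivity:

(∗) If S covers u in colour i and does not dominate v, then $u\not\succeq_i v$.

**Definition 2.2 (Randomized domination).** An *(M, b)-randomized dominating set* consists of M classes whose union is V and a random set $S\subseteq V$ such that:

1. the events $u\in S$, for $u\in V$, are independent, and $\mathbb E|S|\le b$;
2. for each class, S dominates the whole class with probability at least 1/2.

## 3. Equilibrium with Incomplete Preferences

### 3.1 Lindahl Equilibrium with Ordinal Preferences

In LEO, a producer spends a budget on a fractional allocation. Each voter has personalized prices and a random income, and demands her best affordable outcome. When income is uniform on [0,1], the mass that she ranks weakly above a non-null outcome of price p is at least 1 − p. A sample from the allocation is therefore likely to contain something at least as good as any given free outcome.

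Two changes are needed here.

**Incomplete preferences.** A colour need not have a best affordable vertex. We therefore define its prices directly from the mass above each vertex, and let types do the demanding.

**Every vertex must be dominated.** A failure probability per vertex is not enough, since V may be arbitrarily large. We instead control one event per type.

### 3.2 Domination Equilibrium

Fix a budget $B>0$ and an intensity $r>0$. An *allocation* assigns a mass $y(v,H)\ge0$ to each $v\in V$ and $H\subseteq[k]$, with total mass B. Write

$$y(v)=\sum_H y(v,H),\qquad m_H=\sum_v y(v,H),\qquad \rho_i(v)=\sum_{u\succeq_i v}y(u).$$

The mass of a set is the sum over its members. One may think of $\max\{0,1-\rho_i(v)\}$ as the price of v in colour i. We say that v *has type* H if

$$\rho_i(v)\ge1\ \text{ for } i\in H,\qquad \rho_i(v)\le 1\ \text{ for } i\notin H.$$

Every vertex has at least one type, and it has several if some $\rho_i(v)$ equals 1.

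Give each vertex u an independent exponential threshold $b_u$ of mean 1. The *sample of y* is $S=\{u: b_u<r\,y(u)\}$. These thresholds play the role of random incomes: they make the law of S continuous in y. For every $W\subseteq V$,

$$\Pr(S\cap W=\emptyset)=e^{-r\,y(W)}.\tag{1}$$

In particular, a fixed vertex of type H is left uncovered in a given colour $i\in H$ with probability at most $e^{-r}$.

**Definition 3.1 (Domination equilibrium).** A *domination equilibrium* consists of an allocation y and a random tuple $\omega=(S,(v_H)_{H\subseteq[k]})$, where $v_H\in V\cup\{\perp\}$, such that:

1. S is distributed as the sample of y;
2. if $v_H\ne\perp$, then $v_H$ has type H and is not dominated by S;
3. $y(v,H)=2m_H\Pr(v_H=v)$ for all $v\in V$ and $H\subseteq[k]$.

We call $v_H$ the *demand* of H, with $\perp$ as the outside option. Condition 3 is market clearing. It implies $\Pr(v_H\neq\perp)=1/2$ whenever $m_H>0$. All types respond to the same sample, which will be essential below.

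**Theorem 2.** *For every k-profile and all $B,r>0$, there is a $(2^k,rB)$-randomized dominating set or a domination equilibrium.*

The proof is in Appendix A and does not use Assumption 1.

## 4. From Equilibrium to Randomized Domination

This section proves the following.

**Theorem 3.** *Every complete k-profile has a $(2^k,\ 408\cdot2^k\ln(2k))$-randomized dominating set.*

Its main ingredient is a limit on the budget of an equilibrium.

**Lemma 4.1.** *A complete k-profile has no domination equilibrium with $B=51\cdot2^k$ and $r=8\ln(2k)$.*

*Proof of Theorem 3.* Apply Theorem 2 with these values of B and r. Lemma 4.1 excludes the second alternative. ∎

### 4.1 Proof of Lemma 4.1

Suppose that such an equilibrium exists. We define a quantity Λ and give incompatible lower and upper bounds on it.

Call a type H *active* if $m_H\ge1$. Then

$$\sum_{H\text{ active}}m_H\ge B-2^k=50\cdot2^k.\tag{2}$$

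Write $G\sim H$ if $|G|=|H|$ and $|H\setminus G|\le1$. This relation is symmetric and includes $G=H$. For a vertex v of type H and a colour $a\notin H$, put

$$F_a(v,H)=\{(u,G): G\sim H,\ a\notin G,\ u\succeq_a v\},\qquad \ell_a(v,H)=y(F_a(v,H)).$$

Then $\ell_a(v,H)\le\rho_a(v)\le1$. Set $\ell_a(\perp,H)=0$.

We charge $\ell_a(v_H,H)$ to the set $H\cup\{a\}$. For $T\subseteq[k]$, write $T-a$ for $T\setminus\{a\}$, and define the *load* on T and the total expected load by

$$L_T(\omega)=\sum_{\substack{a\in T\\ T-a\text{ active}}}\ell_a(v_{T-a},T-a),$$

$$\Lambda=\sum_T\mathbb E L_T=\sum_{H\text{ active}}\ \sum_{a\notin H}\mathbb E\,\ell_a(v_H,H).$$

Note that $0\le L_T\le k$.

Let $\omega'=(S',(v'_H))$ be an independent copy of ω. Any comparison involving $\perp$ is taken to be false. For $G\sim H$, define

$$q(G,H)=\Pr\big(v'_G\succeq_a v_H\text{ for some }a\notin G\cup H\big).$$

By market clearing, for every v of type H and every $a\notin H$,

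$$\ell_a(v,H)=\sum_{G\sim H,\ a\notin G}2m_G\Pr(v'_G\succeq_a v).$$

Sum over $a\notin H$, apply the union bound, and average over $v=v_H$. This gives

$$\sum_{a\notin H}\mathbb E\,\ell_a(v_H,H)\ge 2\sum_{G\sim H}m_G\,q(G,H).\tag{3}$$

Consequently, summing over ordered pairs,

$$\Lambda\ge2\sum_{\substack{G\sim H\\ G,H\text{ active}}}m_G\,q(G,H).\tag{4}$$

The terms with $G=H$ give the lower bound.

**Lemma 4.2.** $\Lambda\ge10\cdot2^k$.

*Proof.* Let H be active. With probability 1/4, neither $v_H$ nor $v'_H$ is $\perp$. In that case they are comparable in some colour.

Suppose $v'_H\succeq_i v_H$ with $i\in H$. By (∗), S does not cover $v'_H$ in colour i. Since $v'_H$ is independent of S, this has probability at most $e^{-r}$ for each i. The same holds with the two copies exchanged. Hence

$$\tfrac14\le2q(H,H)+2ke^{-r}.$$

Since $2ke^{-r}=(2k)^{-7}<1/20$, we get $2q(H,H)\ge1/5$. Now apply (4) and (2). ∎

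For the upper bound, we first show that a large load on T makes many demands covered in all colours of T. Let $A_T(\omega,S')$ be the set of $a\in T$ such that $T-a$ is active, $v_{T-a}\ne\perp$, and S′ covers $v_{T-a}$ in every colour of T.

**Lemma 4.3.** *Fix T and a realization of ω. With probability at least $1-1/(8k^2)$ over S′,*
$$|A_T(\omega,S')|\ge\frac{L_T(\omega)-1}{2}.$$

*Proof.* Let I be the set of $a\in T$ for which $T-a$ is active and $v_{T-a}\neq\perp$. For $a\in I$, abbreviate $F_a=F_a(v_{T-a},T-a)$. Each $F_a$ has mass at most 1, and these masses sum to $L_T$.

Each pair (u, G) lies in at most two of the sets $F_a$. Indeed, $(u,G)\in F_a$ implies $a\in T\setminus G$, and also

$$|T\setminus G|=1+|(T-a)\setminus G|\le2.$$

Go through I in any order, and close a group whenever the sum of $y(F_a)$ over the current group reaches 1. Each closed group has sum in [1, 2), and the remainder has sum below 1. So the number of closed groups is at least $(L_T-1)/2$ and at most k.

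For a closed group J, the union $\bigcup_{a\in J}F_a$ has mass at least 1/2, by the multiplicity bound. The set of vertices occurring in this union also has mass at least 1/2. By (1), S′ contains one of them except with probability at most $e^{-r/2}$. When it does, S′ covers $v_{T-a}$ in colour a for some $a\in J$.

Also, except with probability at most $k^2e^{-r}$, the set S′ covers every $v_{T-a}$, $a\in I$, in every colour of $T-a$.

If none of these failures occurs, each closed group contains an element of $A_T(\omega,S')$. The total failure probability is at most

$$ke^{-r/2}+k^2e^{-r}=\frac1{16k^3}+\frac1{256k^6}\le\frac1{8k^2}.\qquad∎$$

We now use the terms of (4) with $G\neq H$.

**Lemma 4.4.** $\Lambda<10\cdot2^k$.

*Proof.* Fix T, and let $A=A_T(\omega,S')$ and $A'=A_T(\omega',S)$. Let $N_T$ be the number of pairs $(a,b)\in A\times A'$ with $a\ne b$. We bound $\sum_T\mathbb EN_T$ in two ways.

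First, take such a pair and put $H=T-a$ and $G=T-b$. These are distinct active types with $G\sim H$ and $G\cup H=T$. The set S′ covers $v_H$ in every colour of T and does not dominate $v'_G$. By (∗), $v_H\not\succeq_i v'_G$ for all $i\in T$. In the same way, $v'_G\not\succeq_i v_H$ for all $i\in T$. By completeness, the two vertices are comparable in a colour outside $G\cup H$.

For a fixed ordered pair (G, H), this last event has probability at most $q(G,H)+q(H,G)$. Moreover, (G, H) determines T, a and b. Since active types have mass at least 1, (4) gives

$$\sum_T\mathbb EN_T\le2\sum_{\substack{G\sim H,\ G\ne H\\ G,H\text{ active}}}q(G,H)\le\Lambda.\tag{5}$$

Second, writing $x^+=\max\{x,0\}$,

$$N_T=|A||A'|-|A\cap A'|\ge(|A|-1)^+(|A'|-1)^+.$$

Let $X_T(\omega)=(L_T(\omega)-3)^+/2$, so $0\le X_T\le k/2$. Apply Lemma 4.3 to (ω, S′) and to (ω′, S). Outside an event of probability at most $1/(4k^2)$, we have $N_T\ge X_T(\omega)X_T(\omega')$. The two copies are independent, so

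$$\mathbb EN_T\ge(\mathbb EX_T)^2-\frac{k^2}{4}\cdot\frac1{4k^2}=(\mathbb EX_T)^2-\frac1{16}.\tag{6}$$

Put $\lambda=\Lambda/2^k$ and suppose $\lambda\ge10$. The average of $\mathbb EX_T$ over the $2^k$ sets T is at least $(\lambda-3)/2$. By (5), (6) and the Cauchy–Schwarz inequality,

$$\lambda\ge\frac{(\lambda-3)^2}{4}-\frac1{16}.$$

This fails at λ = 10, and the right side grows faster than the left for λ > 5. Hence λ < 10. ∎

Lemmas 4.2 and 4.4 contradict each other, which proves Lemma 4.1. ∎

## 5. From Randomized to Deterministic Domination

The next theorem contains the upper bound in Theorem 1.

**Theorem 4.** *Every complete k-profile has a dominating set of size at most $409\cdot2^k\log_2(2k)$.*

Repeating the sample until all $2^k$ classes are dominated would lose a factor of order k. We avoid this by using the inequality of Harris [1960]. It states that if S has independent memberships and $E_1,\dots,E_M$ are events preserved under enlarging S, then $\Pr(\bigcap_jE_j)\ge\prod_j\Pr(E_j)$.

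**Lemma 5.1.** *A profile with an (M, b)-randomized dominating set has a dominating set of size at most $M+b/\ln2$.*

*Proof.* The event that S dominates a given class is preserved under enlarging S. So S is a dominating set with probability at least $2^{-M}$. If γ is the least size of a dominating set, then

$$2^{\gamma-M}\le\mathbb E\,2^{|S|}=\prod_{u\in V}\big(1+\Pr(u\in S)\big)\le e^b.$$

Taking logarithms gives the claim. ∎

*Proof of Theorem 4.* Theorem 3 and Lemma 5.1 give a dominating set of size at most $2^k+408\cdot2^k\log_2(2k)$. ∎

## 6. The Lower Bound

The following construction completes the proof of Theorem 1.

**Theorem 5.** *For every $k\ge2$ there is a finite k-coloured tournament in which each colour class is transitive and every dominating set has at least $2^{k-2}$ vertices.*

*Proof.* Let $n=2^{k-2}$. List the subsets of $[k-2]$ as $H_1,\dots,H_n$ in nondecreasing order of size. Then $H_j\setminus H_i\ne\emptyset$ whenever $i<j$.

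*Vertices.* Define layers $V_1,\dots,V_n$ in order, by

$$V_j=\{(j,P,t):\ P\subseteq V_1\cup\dots\cup V_{j-1},\ |P|\le n-1,\ 1\le t\le n^n\}.$$

For $v=(j,P,t)$, define recursively

$$R(v)=P\cup\bigcup_{u\in P}R(u).$$

The set R(v) lies in earlier layers, and $u\in R(v)$ implies $R(u)\subseteq R(v)$.

We also have $|R(v)|+1\le n^{j-1}$ for $v\in V_j$. This is clear for j = 1. For j > 1, induction gives $|R(v)|+1\le1+(n-1)n^{j-2}\le n^{j-1}$.

*Arcs.* Make each layer a transitive tournament of colour k. For $u\in V_i$ and $v\in V_j$ with $i<j$:

- if $u\in R(v)$, add the arc $v\to u$ in colour k − 1;
- otherwise, add the arc $u\to v$ in colour $\min(H_j\setminus H_i)$.

Colour k is transitive by construction, and colour k − 1 by the closure property of R. An arc of colour $a\le k-2$ goes from a layer whose set omits a to a layer whose set contains a. So colour a has no directed path of length two, and it is transitive as well. Domination by monochromatic paths is therefore the same as domination by single arcs.

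*No small set dominates.* Let $|S|\le n-1$. Choose a layer $V_j$ that S misses, and let P be the part of S in earlier layers. The set $\bigcup_{s\in S}R(s)$ has at most $(n-1)n^{n-1}<n^n$ elements. Hence some vertex $v=(j,P,t)$ lies outside it.

If $s\in S$ is in an earlier layer, then $s\in P\subseteq R(v)$, so $v\to s$. If s is in a later layer, then $v\notin R(s)$, so again $v\to s$. Since $v\notin S$, the set S does not dominate v. ∎

## 7. Applications and Conclusions

We have determined the Erdős–Sands–Sauer–Woodrow function up to a factor of order log k. The arguments have two further consequences.

*Transitive colourings.* Pálvölgyi and Gyárfás define p(k) as the largest domination number of a tournament whose arcs can be partitioned into k transitive classes. Theorems 4 and 5 both apply to this setting, so p(k) satisfies the bounds of Theorem 1.

*Profiles with incomparable pairs.* Replace Assumption 1 by the condition that every set of pairwise incomparable vertices has size at most α. Bousquet, Lochet and Thomassé note that the domination number is then bounded in terms of k and α. We obtain the bound $O(\alpha k2^k\log(2\alpha k))$.

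To see this, take $r=\ln(16\alpha k)$ and consider an equilibrium with $m_H>0$. By the theorem of Motzkin and Straus [1965], two independent draws from one distribution on a graph of independence number at most α are equal or adjacent with probability at least 1/α. The proof of Lemma 4.2 therefore gives

$$2q(H,H)\ge\frac1{4\alpha}-2ke^{-r}=\frac1{8\alpha}.$$

The left side of (3) is at most k/2, so $m_H\le4\alpha k$. Hence there is no equilibrium with $B=5\alpha k2^k$, and Theorem 2 and Lemma 5.1 give the stated bound. Disjoint copies of the tournament in Theorem 5 give the lower bound $\alpha2^{k-2}$.

*The remaining logarithm.* The budget in Lemma 4.1 is already $O(2^k)$. The factor log k comes only from the intensity r, which makes the coverage failures in Lemmas 4.2 and 4.3 polynomially unlikely. We conjecture that it can be removed, so that $f(k)=\Theta(2^k)$.

## Appendix A. Proof of Theorem 2

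We use the theorem of Kakutani [1941]: a correspondence from a nonempty compact convex subset of Euclidean space to itself has a fixed point if its graph is closed and its values are nonempty and convex.

Suppose there is no $(2^k,rB)$-randomized dominating set. For any allocation y, the sample of y has independent memberships and expected size at most rB, and the $2^k$ types cover V. So for every y there is a type H such that, with probability greater than 1/2, some vertex of type H is not dominated by the sample.

Let $\pi_y(S)$ be the probability that the sample of y equals S. It is continuous in y. Let Z(y) be the set of nonnegative vectors $z(S,v,H)$ of total mass B satisfying:

(a) $z(S,v,H)>0$ only if v has type H under y and S does not dominate v;

(b) for all S and H,
$$\sum_vz(S,v,H)\le2\pi_y(S)\sum_{U\subseteq V}\sum_v z(U,v,H).$$

Let Φ(y) be the set of allocations $(v,H)\mapsto\sum_Sz(S,v,H)$ with $z\in Z(y)$.

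*Convex values.* For fixed y, conditions (a) and (b) are linear constraints on z.

*Nonempty values.* Take a type H that fails to be dominated with probability σ > 1/2. For each S that fails, choose an undominated vertex $v_S$ of type H and set $z(S,v_S,H)=B\pi_y(S)/\sigma$. Set all other entries to zero. This vector has total mass B and satisfies (a) and (b).

*Closed graph.* Let $y_t\to y$ and $z_t\in Z(y_t)$. By compactness we may pass to a subsequence with $z_t\to z$. Condition (b) passes to the limit by continuity. If $z(S,v,H)>0$, then $z_t(S,v,H)>0$ for all large t. So S does not dominate v, and v has type H under $y_t$ for all large t. Types are defined by weak inequalities, so v has type H under y. Thus $z\in Z(y)$, and Φ has a closed graph.

Kakutani's theorem gives $y\in\Phi(y)$, witnessed by some $z\in Z(y)$. Draw S from $\pi_y$. Given S, independently for each H with $m_H>0$, set $v_H=v$ with probability

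$$\frac{z(S,v,H)}{2m_H\,\pi_y(S)},$$

and set $v_H=\perp$ with the remaining probability. This is well defined by (b). If $m_H=0$, set $v_H=\perp$.

Conditions 1 and 2 of Definition 3.1 hold by construction and by (a). By (b), z vanishes on sets S with $\pi_y(S)=0$. Therefore

$$2m_H\Pr(v_H=v)=\sum_Sz(S,v,H)=y(v,H),$$

which is condition 3. ∎
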